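# A four-point proof of the transition to shocks in TASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nejjar proved two-sided bounds showing that the law of a TASEP particle at a critically scaled shock approaches a product of two Tracy–Widom distributions. We give a short proof of the full theorem, with a smaller and explicit error term. The proof never locates a geodesic. The bounds follow from the one-point Tracy–Widom limit and an elementary inequality for four passage times, valid for arbitrary independent weights.

## 1. Introduction

### The theorem

Let $\chi$ have the GUE Tracy–Widom distribution function $F$. Fix $a>0$ and $u,s\in\mathbb R$, and put $v=u/a$ and $N=\lfloor aT^{2/3}\rfloor$. Start rate-one TASEP from
$$x_j(0)=-j\quad(-N\le j\le 0),\qquad x_j(0)=-j-N\quad(j\ge1).$$
Set
$$n=\Big\lfloor \frac T4-\frac{a+v}{2}T^{2/3}\Big\rfloor,\qquad \theta=vT^{2/3}+\Big(\frac{(a+v)^2}{2}-\frac{s}{2^{1/3}}\Big)T^{1/3},\qquad P_T=\mathbb P\big(x_n(T)\ge\theta\big).$$

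**Theorem 1.** *The limit of $P_T$ exists, and for all $\delta>0$ and $0<\varepsilon<1$,*
$$F(s)F(s-2^{4/3}u)\le\lim_{T\to\infty}P_T\le F\Big(\frac{s+\delta}{(1-\varepsilon)^{1/3}}\Big)F(s-2^{4/3}u)+F(-\delta\varepsilon^{-1/3})+\mathcal E,$$
*where*
$$\mathcal E=2\,\mathbb P\Big(|\chi|\ge \frac{a^2\varepsilon}{4^{1/3}(1-\varepsilon)}\Big).$$
*There are absolute constants $C,c>0$ such that $\mathcal E\le Ce^{-ck}$ whenever $0<k<a$ and $k/a<\varepsilon<1$.*

With $Ce^{-ck}$ in place of $\mathcal E$, this is the main theorem of Nejjar [16, Theorem 2.1]. Taking $\varepsilon=1/a$ and $\delta=a^{-1/6}$ gives the product law as $a\to\infty$.

### Previous work

In last passage percolation (LPP), $P_T$ is the joint distribution function of two passage times with a common endpoint. Building on Ferrari and Nejjar [10], the proof in [16] shortens one of the two geodesics and then confines both to disjoint deterministic regions. This requires a bound on the transversal fluctuations of a geodesic along its whole length. That bound, due to Basu, Sidoravicius and Sly [4], rests on moderate deviation estimates and a multiscale argument. Sharper versions are in [3, 7].

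Later work on shocks uses the same strategy with backwards paths in place of geodesics [11]. To my knowledge, localization has remained the simplest route to the full statement.

There are also determinantal results. Widom [20] and Shinault and Tracy [19] expand the Airy$_2$ two-point function at large separation. For fixed $s,u$, this gives the rate $O(a^{-2})$ in the product law. Quastel and Rahman [17] treat the flat analogue by factorizing a kernel.

The closest precedent for our method is the work of Basu, Busani and Ferrari [2] on the Airy$_1$ covariance. They apply the BK inequality when two geodesics are disjoint, and bound the probability that they meet by localization and a space-time discretization. Exact identities between covariances and meeting probabilities, for flat and Brownian data, were recently found in [13, 21].

### What is new

We keep Nejjar's shortening step and remove localization altogether. If the shortened geodesic meets the other one, exchanging their tails gives an inequality between four passage times with *deterministic* endpoints. The curvature of the limit shape makes this inequality unlikely, and the one-point limit theorem is enough to show it. No transversal fluctuation bound, moderate deviation estimate, stationary model or restricted passage time is needed.

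The error term also improves. It is at most $C\exp(-c(a^2\varepsilon)^{3/2})$, whereas the best choice of $k$ in [16] gives $C\exp(-ca\varepsilon)$. We do not claim to recover the rate $O(a^{-2})$.

### Results used

Given weights $(\omega_z)_{z\in\mathbb Z^2}$, let $\omega(\gamma)=\sum_{z\in\gamma}\omega_z$. Let $L_{PQ}$ be the maximum of $\omega(\gamma)$ over up-right paths from $P$ to $Q$. A maximizing path is a *geodesic*. Except in Section 2, the weights are i.i.d. exponential with mean one. Put $g(i,j)=(\sqrt i+\sqrt j)^2$.

The bounds use two classical facts.

**(A) One-point limit.** If $i,j\to\infty$ with $i/j\to1$, then
$$\frac{L_{(1,1),(i,j)}-g(i,j)}{2^{4/3}j^{1/3}}\Rightarrow\chi .$$
This is due to Johansson [15, Theorem 1.6]. For a varying ratio $i/j$, see [1, Theorem 1.1(a) and Section 6].

**(B) The limit law.** $F$ is continuous, and $\mathbb P(|\chi|\ge h)\le C_0e^{-c_0h^{3/2}}$ for all $h\ge0$, with absolute constants $C_0,c_0>0$. For the tails, see [18, Theorem 1.3].

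Sections 2–4 prove the bounds for $\liminf P_T$ and $\limsup P_T$. Section 5 shows that these coincide. As in [16], that step uses the known convergence to the Airy$_2$ process, which plays no part in the bounds.

## 2. A four-point inequality

**Lemma 2.** *Let the weights be independent, with arbitrary laws. Suppose each of the sites $A,B$ is coordinatewise at most each of the sites $D,E$, where $D=E$ is allowed. Then for all $x,y\in\mathbb R$,*
$$0\le \mathbb P(L_{AD}\le x,\ L_{BE}\le y)-\mathbb P(L_{AD}\le x)\,\mathbb P(L_{BE}\le y)\le \mathbb P\big(L_{AE}+L_{BD}\ge L_{AD}+L_{BE}\big).$$

The proof combines the inequalities of Harris [14] and van den Berg and Kesten [5] with the familiar exchange of tails (compare [12, Section 3.2.4]). We prove the needed cases of both inequalities at once, by the standard method of duplicating one site at a time.

*Proof.* Let $\gamma$ range over paths from $A$ to $D$, and $\pi$ over paths from $B$ to $E$. Let $\Lambda$ be the finite set of sites on these paths, and let $\omega'$ be an independent copy of $\omega$. For $S\subseteq\Lambda$, let $\omega^S$ equal $\omega'$ on $S$ and $\omega$ elsewhere. Define
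$$U_S=\bigcup_{\gamma,\pi}\{\omega(\gamma)>x\ \text{ or }\ \omega^S(\pi)>y\},\qquad V_S=\bigcup_{\gamma\cap\pi=\emptyset}\{\omega(\gamma)>x\ \text{ and }\ \omega^S(\pi)>y\}.$$

We claim that $\mathbb P(U_S)$ and $\mathbb P(V_S)$ do not decrease when a site $z\notin S$ is added to $S$. Condition on all variables except $\omega_z,\omega'_z$. Write $\xi$ for the weight at $z$ used by the paths $\gamma$, and $\zeta$ for the weight at $z$ used by the paths $\pi$. Each of the two events has the form
$$\{\xi>\alpha\}\cup\{\zeta>\beta\},$$
where $\alpha,\beta\in[-\infty,\infty]$ depend only on the conditioned variables. For $V_S$ this holds because $z$ lies on at most one of two disjoint paths.

Before $z$ is added, $\xi=\zeta=\omega_z$. The two sets are then nested, so the probability of their union is the larger of their probabilities. After $z$ is added, $(\xi,\zeta)=(\omega_z,\omega'_z)$. Each set keeps its probability, so the union is at least as likely as before. This proves the claim.

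Taking complements in $\mathbb P(U_\emptyset)\le\mathbb P(U_\Lambda)$ gives the lower bound of the lemma. The claim also gives
$$\mathbb P(V_\emptyset)\le\mathbb P(V_\Lambda)\le\mathbb P(L_{AD}>x)\,\mathbb P(L_{BE}>y).$$

Now suppose $L_{AD}>x$ and $L_{BE}>y$, and choose a geodesic for each. If they are disjoint, $V_\emptyset$ occurs. If they share a site, exchange their tails there. This produces paths from $A$ to $E$ and from $B$ to $D$ with the same total weight, so $L_{AE}+L_{BD}\ge L_{AD}+L_{BE}$. Hence
$$\mathbb P(L_{AD}>x,\ L_{BE}>y)-\mathbb P(L_{AD}>x)\,\mathbb P(L_{BE}>y)\le\mathbb P\big(L_{AE}+L_{BD}\ge L_{AD}+L_{BE}\big).$$
The covariance of two events equals that of their complements, so this is the upper bound. ∎

## 3. Two passage times with a common endpoint

From now on, sites depend on $T$, and $T\to\infty$ with all other parameters fixed. Say that a vector $(i,j)$ has *type* $(r,w)$, where $r>0$, if
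$$4i/T\to r,\qquad 4j/T\to r,\qquad (i-j)/T^{2/3}\to w.$$
The identity $g(i,j)=2(i+j)-(i-j)^2/g(i,j)$ shows that for such a vector
$$g(i,j)=2(i+j)-\frac{w^2}{r}T^{1/3}+o(T^{1/3}).\tag{1}$$
By (A), if $Q-P$ has type $(r,w)$, then
$$X_{PQ}:=\frac{L_{PQ}-g(Q-P)}{(4T)^{1/3}}\Rightarrow r^{1/3}\chi.\tag{2}$$
Since $F$ is continuous, changing a threshold for $X_{PQ}$ by $o(1)$ changes probabilities by $o(1)$.

**Proposition 3.** *Let $E-A$ and $E-B$ have types $(1,p)$ and $(1,q)$. For $x,y\in\mathbb R$, put $J_T=\mathbb P(X_{AE}\le x,\ X_{BE}\le y)$. Then for all $\delta>0$ and $0<\varepsilon<1$,*
$$\liminf J_T\ge F(x)F(y),$$
$$\limsup J_T\le F\Big(\frac{x+\delta}{(1-\varepsilon)^{1/3}}\Big)F(y)+F(-\delta\varepsilon^{-1/3})+2\,\mathbb P(|\chi|\ge h),$$
*where*
$$h=\frac{\varepsilon(p-q)^2}{4^{4/3}(1-\varepsilon)}.$$

*Proof.* The lower bound follows from Lemma 2 with $D=E$, together with (2).

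For the upper bound we follow [16] and let $D$ be a lattice point nearest to $\varepsilon A+(1-\varepsilon)E$. The new displacements have the following types.

| Vector | Type |
|---|---|
| $D-A$ | $(1-\varepsilon,\ (1-\varepsilon)p)$ |
| $E-D$ | $(\varepsilon,\ \varepsilon p)$ |
| $D-B$ | $(1-\varepsilon,\ q-\varepsilon p)$ |

In particular, $A,B\le D\le E$ coordinatewise for large $T$.

*Step 1: shorten one path.* Concatenation gives $L_{AE}\ge L_{AD}+L_{DE}-\omega_D$. By (1), $g(E-A)=g(D-A)+g(E-D)+o(T^{1/3})$. Therefore
$$X_{AE}\ge X_{AD}+Y,\qquad\text{where }\ Y=X_{DE}-\frac{\omega_D}{(4T)^{1/3}}+o(1)\Rightarrow\varepsilon^{1/3}\chi.\tag{3}$$
If $X_{AE}\le x$, then either $Y\le-\delta$ or $X_{AD}\le x+\delta$. Lemma 2 now gives
$$J_T\le\mathbb P(X_{AD}\le x+\delta)\,\mathbb P(X_{BE}\le y)+\mathbb P(Y\le-\delta)+\mathbb P(M),\tag{4}$$
where $M=\{L_{AE}+L_{BD}\ge L_{AD}+L_{BE}\}$. By (2) and (3), the first two terms of (4) converge to the first two terms of the asserted bound.

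*Step 2: bound $\mathbb P(M)$.* Apply (1) to the four displacements in $M$. The linear terms cancel, so
$$\frac{g(D-A)+g(E-B)-g(E-A)-g(D-B)}{T^{1/3}}\longrightarrow-(1-\varepsilon)p^2-q^2+p^2+\frac{(q-\varepsilon p)^2}{1-\varepsilon}=\frac{\varepsilon(p-q)^2}{1-\varepsilon}.$$
Thus, with a deterministic $o(1)$,
$$M=\{X_{AE}+X_{BD}-X_{AD}-X_{BE}\ge4h+o(1)\}.$$
On $M$, one of $X_{AE},\,X_{BD},\,-X_{AD},\,-X_{BE}$ is at least $h+o(1)$. Each of the four passage times satisfies (2) with $r\le1$. A union bound gives
$$\limsup\mathbb P(M)\le2\,\mathbb P(\chi\ge h)+2\,\mathbb P(\chi\le-h)=2\,\mathbb P(|\chi|\ge h).\qquad∎$$

## 4. Proof of the bounds in Theorem 1

We recall the standard correspondence between TASEP and LPP. Let $\tau(i,j)$ be the time at which particle $j$ jumps onto site $i-j$. For our initial condition, this is defined on the union of the two north-east quadrants with corners
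$$A=(1-N,\,1),\qquad B=(1,\,-N).$$
Set $\tau=0$ elsewhere. The jump becomes possible once particle $j$ has reached $i-j-1$ and particle $j-1$, if present, has reached $i-j+1$. So on this union
$$\tau(i,j)=\max\{\tau(i-1,j),\tau(i,j-1)\}+\omega_{(i,j)},$$
with i.i.d. exponential waiting times. Iterating gives $\tau(E)=\max(L_{AE},L_{BE})$ for $E$ in both quadrants. With $m=n+\lceil\theta\rceil$ and $E=(m,n)$, it follows that for large $T$
$$P_T=\mathbb P(L_{AE}\le T,\ L_{BE}\le T).$$

The vectors $E-A=(m+N-1,\,n-1)$ and $E-B=(m-1,\,n+N)$ have types $(1,p)$ and $(1,q)$, where
$$p=v+a,\qquad q=v-a,\qquad p^2-q^2=4u.$$
For both vectors, twice the sum of the coordinates is
$$4n+2\theta+2N+O(1)=T+p^2T^{1/3}-s(4T)^{1/3}+O(1).$$
Hence, by (1),
$$\frac{T-g(E-A)}{(4T)^{1/3}}\to s,\qquad \frac{T-g(E-B)}{(4T)^{1/3}}\to s-\frac{p^2-q^2}{4^{1/3}}=s-2^{4/3}u.$$
Therefore
$$P_T=\mathbb P\big(X_{AE}\le s,\ X_{BE}\le s-2^{4/3}u\big)+o(1).\tag{5}$$
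Since $p-q=2a$, Proposition 3 gives both bounds of Theorem 1, with $h=4^{-1/3}a^2\varepsilon/(1-\varepsilon)$.

Finally, suppose $0<k<a$ and $k/a<\varepsilon<1$. Then $h\ge a^2\varepsilon/2\ge k^2/2$. Put $c=2^{-3/2}c_0$. By (B) and the inequality $k^3\ge k-1$,
$$\mathcal E\le2C_0e^{-ck^3}\le2C_0e^{c}\,e^{-ck}.\qquad∎$$

## 5. Existence of the limit

Only this section uses the following result of Borodin and Péché [6, Theorem 2]. We state it in the form of [8, Proposition 2.4(a1)], with $\eta=\gamma=1$ there.

**(C)** Let $O=(0,1)$ and $Q_w=(\lfloor T/4+wT^{2/3}\rfloor,\lfloor T/4\rfloor)$. Then $w\mapsto X_{OQ_w}$ converges in finite-dimensional distributions to $w\mapsto\mathcal A_2(2^{-1/3}w)$, where $\mathcal A_2$ is the Airy$_2$ process.

**Proposition 4.** *In the setting of Proposition 3,*
$$J_T\to\mathbb P\big(\mathcal A_2(2^{-1/3}p)\le x,\ \mathcal A_2(2^{-1/3}q)\le y\big).$$

*Proof.* Reflecting the weights by $z\mapsto O+E-z$ shows that $(X_{AE},X_{BE})$ has the law of $(X_{O,\,O+E-A},\,X_{O,\,O+E-B})$. By (C), it suffices to show that $X_{OQ}-X_{OQ_w}\to0$ in probability whenever $Q-O$ has type $(1,w)$. We use the slow decorrelation argument of [9].

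Fix $\eta\in(0,1)$ and choose $R$ with $R-O$ of type $(1-\eta,(1-\eta)w)$. Exactly as in (3), $X_{OQ}\ge X_{OR}+Y$ with $Y\Rightarrow\eta^{1/3}\chi$. The function $f=\arctan$ is increasing and 1-Lipschitz, and its oscillation is less than $4$. Using $|d|=d+2\max(-d,0)$ and (2), we get
$$\limsup\mathbb E\,|f(X_{OQ})-f(X_{OR})|\le\mathbb Ef(\chi)-\mathbb Ef\big((1-\eta)^{1/3}\chi\big)+2\,\mathbb E\min\big(\eta^{1/3}|\chi|,\,4\big).$$
The same bound holds for $Q_w$, with the same $R$. The right side tends to $0$ as $\eta\to0$, so $\mathbb E|f(X_{OQ})-f(X_{OQ_w})|\to0$. Both $X_{OQ}$ and $X_{OQ_w}$ are tight, so their difference tends to $0$ in probability. ∎

By (5), $P_T$ converges. This completes the proof of Theorem 1.

**The LPP and Airy$_2$ forms.** Propositions 3 and 4 also give the two other forms of the result in [16].

- For [16, Theorem 2.4], take $T=4t$, $p=4^{-2/3}(v+a)$, $q=4^{-2/3}(v-a)$ and $(x,y)=(s,\,s-2^{-4/3}u)$.
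- For [16, Corollary 2.5], take $p=-2^{1/3}(a+v)$, $q=2^{1/3}(a-v)$ and $(x,y)=(s,\,s-4u)$.

In both cases $h$ is an absolute constant times $a^2\varepsilon/(1-\varepsilon)$, so the last estimate of Section 4 applies with a different $c$.
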